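\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ug}{\underline g}
\newcommand{\og}{\bar g}
\newcommand{\uV}{\underline V}
\newcommand{\oV}{\bar V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf Step #1}:}

\title{On the Lower, Upper and Mixed Values of Zero-Sum Switching Games and Systems with Interconnected Bilateral Obstacles}
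\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the values of the zero-sum game in which each player chooses a switching control. We show that the system with interconnected bilateral obstacles has a unique solution as soon as one set of modes is replaced by its simplex of probability vectors. No Markov property, smoothness of the costs or condition on mixed loops is needed. According to which sets are replaced, the solution is the lower value, the upper value, or the value in randomized controls, for which a saddle-point exists. Finally, for constant costs, we prove that separation of the payoffs, known to be sufficient for a value in ordinary controls, is generically necessary for the running payoff. In a diffusion model with one price per mode it is necessary at every starting point.
\end{abstract}

\section{Introduction}

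Let $\Gamma^1,\Gamma^2$ be finite sets, and consider the following system of reflected backward stochastic differential equations (BSDEs): for $(i,j)\in\Gamma^1\times\Gamma^2$ and $t\le T$,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
Y^{ij}_t=h^{ij}+\int_t^Tf^{ij}_r\,dr+\int_t^T(dK^{ij,+}_r-dK^{ij,-}_r)-\int_t^TZ^{ij}_r\,dB_r,\\[4pt]
\max_{k\ne i}\{Y^{kj}_t-\ug_t(i,k)\}\le Y^{ij}_t\le\min_{l\ne j}\{Y^{il}_t+\og_t(j,l)\},
\end{array}\right.
\end{equation}
where $K^{ij,+}$ (resp.\ $K^{ij,-}$) increases only on the lower (resp.\ upper) obstacle. The system comes from a game. Player 1 switches between the modes of $\Gamma^1$ at cost $\ug$, player 2 switches between those of $\Gamma^2$ at cost $\og$, and player 2 pays the running and terminal amounts $f$ and $h$ to player 1. If $J_t(\delta,\nu)$ is the payoff of two adapted switching controls started from $(i,j)$, the lower and upper values are
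\[
\uV^{ij}_t=\esssup_\delta\essinf_\nu J_t(\delta,\nu),\qquad
\oV^{ij}_t=\essinf_\nu\esssup_\delta J_t(\delta,\nu).
\]

The variational inequalities of switching games are studied in \cite{IK,TH,DHM}, system \eqref{sys} with constant costs in \cite{HT}, and a variant with cyclic switching in \cite{HM}. Djehiche, Hamad\`ene, Morlais and Zhao \cite{DHMZ} solved \eqref{sys} in the Markovian case, when the costs of one player are smooth and no loop of switches has zero net cost (the non free loop property). They proved that $\uV\le Y\le\oV$, asked which assumptions give equality, and obtained equality for \emph{separated} payoffs, $f^{ij}=f_1^i+f_2^j$ and $h^{ij}=h_1^i+h_2^j$. They also asked for a treatment of the non-Markovian game.

It is stated in \cite[Theorem 3.1(i)]{HMM} that $\uV=Y=\oV$ without separation. Example \ref{ex} below shows that this statement does not hold for the values just defined. The example does not affect the other interpretation of $Y$ in \cite{HMM}, where a player may react to the control of the opponent. So $\uV$ and $\oV$ remain to be determined. The difficulty is that games played control against control do not in general satisfy a dynamic programming principle (see e.g.\ \cite{BQRX}).

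We obtain three results.

(i) Let $\Delta^1,\Delta^2$ be the simplices of probability vectors on $\Gamma^1,\Gamma^2$, with the optimal transport costs built from $\ug,\og$. For adapted data with positive continuous costs, the system, written in integrated form, has exactly one solution on each of the following sets of modes (Theorem \ref{main}):
\[
\begin{array}{c|c}
\text{modes}&\text{solution at the vertex }(i,j)\\\hline
\Gamma^1\times\Delta^2&\text{the lower value }\uV^{ij}\\
\Delta^1\times\Gamma^2&\text{the upper value }\oV^{ij}\\
\Delta^1\times\Delta^2&\text{the mixed value }W^{ij}.
\end{array}
\]
In each case the max-min and min-max backward schemes both converge to it. For Markovian data it is the unique viscosity solution, lying between the obstacles, of both the min-max and the max-min equation (Theorem \ref{pde}).

(ii) The game always has a saddle-point in randomized controls, with value $W$ (Theorem \ref{mixed}). In general $W\neq Y$.

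(iii) Separation cannot be dispensed with. For constant costs and any non-separated $f$, however small, the game has no value after adding any element of an open dense set of separated terms (Theorem \ref{generic}). In a model with one diffusing price per mode, it has a value at a given starting point if and only if the payoff is separated (Theorem \ref{rigid}).

Several ideas come from earlier work. Using the law of an unobserved variable as a state, and its duality with vector payoffs, go back to \cite{AM,Bl}. The closest instance is the differential game with a blind player of Cardaliaguet and Souqui\`ere \cite{CS}. Minimax arguments for randomized stopping are used in \cite{TV,DMP}, our compactness argument is of the type of \cite{BC}, and comparison through strict inequalities is classical for obstacle problems. Two further facts drive our proof. The Brownian motion, although seen by both players, is enough to convexify the set of payoff vectors that an ordinary control can guarantee. Also, $\uV$ and $\oV$ are Lipschitz under rescaling of the costs, and this replaces the non free loop property.

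Section 2 contains the assumptions, the example and the convexified game. The system is solved in Section 3, and existence of a value is studied in Section 4. Two proofs are deferred to the Appendix.

\section{Notations and preliminary results}

Let $(\cF_t)_{t\le T}$ be the completed filtration of a Brownian motion $B$ of dimension at least one, and write $\E_t=\E[\,\cdot\,|\cF_t]$. Let $\Gamma^1,\Gamma^2$ have $m_1,m_2\ge2$ elements. We write $|\cdot|$ for the largest absolute entry of an array, $|g_t|$ for the largest cost of either player at time $t$, and $\|\cdot\|$ for the $\ell^1$ norm. We always assume the following.

\begin{itemize}
\item[\bf(H1)] The processes $f^{ij}$ are progressively measurable, the $h^{ij}$ are $\cF_T$-measurable, the costs are continuous and adapted, and
\[R:=|h|+\int_0^T|f_t|\,dt+\sup_{t\le T}|g_t|\in L^2.\]
\item[\bf(H2)] $\ug_t(i,i)=0$, $\ug_t(i,k)>0$ for $k\ne i$, and $\ug_t$ satisfies the triangle inequality. The same holds for $\og$.
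\item[\bf(H3)] $h^{kj}-\ug_T(i,k)\le h^{ij}\le h^{il}+\og_T(j,l)$ for all $i,j,k,l$.
\end{itemize}
The triangle inequality is no restriction, since several switches may be made at the same instant. Put $R_t=\E_tR$ and $R^*=\sup_tR_t\in L^2$.

\medskip
\noindent{\bf Convexified modes.} Identify $i\in\Gamma^1$ with the vertex $e_i$ of $\Delta^1$, and likewise for $\Gamma^2$. Extend $f$ and $h$ bilinearly, so that $f_t(p,q)=\sum p_iq_jf^{ij}_t$. Extend the costs by
\[
\ug_t(p,p')=\min\Big\{\sum_{i,k}\varpi_{ik}\,\ug_t(i,k):\ \varpi\text{ is a coupling of }p\text{ and }p'\Big\},
\]
and similarly for $\og$. This function is jointly convex, satisfies the triangle inequality, and is at most $\frac12|g_t|\,\|p-p'\|$. Every coupling has mass at least $\frac12\|p-p'\|$ off the diagonal (see \cite{Vi}). Condition (H3) extends to the simplices.

From now on, $P$ is $\Gamma^1$ or $\Delta^1$, and $Q$ is $\Gamma^2$ or $\Delta^2$.

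\medskip
\noindent{\bf Controls.} For stopping times $s\le t$ and $p\in P$, let $\cA_{s,t}(p)$ be the set of finite sequences $\delta=(\sigma_n,\xi_n)_{1\le n\le N}$. Here $N\ge0$ is deterministic, $s\le\sigma_1\le\dots\le\sigma_N\le t$ are stopping times, and $\xi_n$ is $P$-valued and $\cF_{\sigma_n}$-measurable. With $\xi_0=p$, the mode $\delta_r$ at time $r$ is the last $\xi_n$ chosen at or before $r$. The cost is
\[A(\delta)=\sum_n\ug_{\sigma_n}(\xi_{n-1},\xi_n).\]
Define $\cB_{s,t}(q)$ and $\bar A(\nu)$ in the same way for player 2. For $\delta\in\cA_{t,T}(p)$ and $\nu\in\cB_{t,T}(q)$, set
\[
\Pi_t(\delta,\nu)=h(\delta_T,\nu_T)+\int_t^Tf_r(\delta_r,\nu_r)\,dr-A(\delta)+\bar A(\nu),\qquad J_t=\E_t\Pi_t,
\]
\[
I^\delta_t(q)=\essinf_\nu J_t(\delta,\nu),\qquad \uV_t(p,q)=\esssup_\delta I_t^\delta(q),\qquad \oV_t(p,q)=\essinf_\nu\esssup_\delta J_t(\delta,\nu).
\]
Controls with values in $\Gamma^1$ or $\Gamma^2$ are called \emph{ordinary}. The notations $\uV^{ij},\oV^{ij}$ are reserved for the game in ordinary controls.

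These are the values of \cite{DHMZ}, where the number of switches is finite but random and no switch is made at $T$. Indeed, by (H3), deleting switches at $T$ never hurts a player. Deleting those after the $N$-th loses at most $2R\,\ind_{\{\sigma_{N+1}<T\}}$, whatever the opponent does.

Controls can be split at a stopping time, concatenated, and pasted along events known at their initial time. Hence the essential extrema below are over directed families, and they commute with conditional expectations. Not switching gives $|\uV_t|,|\oV_t|\le R_t$. An initial switch shows that $y=\uV_t$ and $y=\oV_t$ satisfy the obstacle inequalities
\begin{equation}\label{obs}
y(p',q)-\ug_t(p,p')\le y(p,q)\le y(p,q')+\og_t(q,q')\qquad(p,p'\in P,\ q,q'\in Q).
\end{equation}
So the values have versions which are Lipschitz in $(p,q)$. By approximation with finitely valued variables, these versions also give the values for $\cF_t$-measurable initial modes. The same applies to $I^\delta_t$.

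\begin{exa}\label{ex}
Take two modes for each player, $h=0$, $f^{ij}=1$ if $i=j$, and $f^{ij}=-1$ otherwise. Let a switch cost $1$ to player 1 and $2$ to player 2. The assumptions of \cite{HMM} hold, and \eqref{sys} is solved by $Y^{ii}_t=T-t$ and $Y^{ij}_t=\max\{t-T,\,T-t-1\}$ for $i\ne j$.

Start from $(1,1)$. Player 1 can copy any given $\nu$, and player 2 can stay put, so $\oV^{11}_0=T$. Now fix $\delta$. The reply which is always in the other mode gives at most $-T+2+\E A(\delta)$. The two replies which keep one mode throughout give $1-\E A(\delta)$ on average. Averaging these bounds, $\uV^{11}_0\le(3-T)/2$. Thus there is no value when $T>1$.
\end{exa}

\begin{lem}\label{lin}
Let $Q=\Delta^2$.

{\rm(a)} A convex combination of the mode processes of finitely many controls is the mode process of a control, whose cost is at most the same combination of the costs.

{\rm(b)} For $\nu\in\cB_{t,T}(q)$ there is a measurable family $(\nu^u)_{u\in[0,1]}$ of ordinary controls, whose initial mode has law $q$ under $du$, such that $\int\nu^u_r\,du=\nu_r$ for all $r$ and $\int\bar A(\nu^u)\,du=\bar A(\nu)$.

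{\rm(c)} $I^\delta_t(q)=\sum_jq_jI^{\delta,j}_t$, where $I^{\delta,j}_t$ is the essential infimum of $J_t(\delta,\cdot)$ over ordinary controls started from $j$.

The symmetric statements hold when $P=\Delta^1$.
\end{lem}

\begin{proof}
For (a), list all the switches in chronological order and use the convexity of $\og$. For (b), let $\nu=(\tau_n,\zeta_n)$ and choose an $\cF_{\tau_n}$-measurable optimal coupling of $\zeta_{n-1}$ and $\zeta_n$. Split $u$ into independent uniform variables, and use them to run the Markov chain on $\Gamma^2$ whose consecutive pairs have these laws. Since $f$ and $h$ are linear in $q$, (a) gives the inequality $\le$ in (c) and (b) gives $\ge$.
\end{proof}

\section{The system on convexified modes. Identification of the lower and upper values}

On a simplex a player can make arbitrarily small switches, so we write the reflection conditions of \eqref{sys} in integrated form. Each of the two inequalities below involves only one player, the other being frozen.

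\begin{defi}\label{def}
A \emph{field} is a family $(Y_t)_{t\le T}$ of $\cF_t$-measurable random continuous functions on $P\times Q$, dominated by one integrable variable, such that each $Y_t$ satisfies \eqref{obs}. It is a \emph{subsolution} if $Y_T\le h$ and, for all deterministic $s<t$ and all $(p,q)$,
\begin{equation}\label{sub}
Y_s(p,q)\le\esssup_{\delta\in\cA_{s,t}(p)}\E_s\Big[\int_s^tf_r(\delta_r,q)\,dr-A(\delta)+Y_t(\delta_t,q)\Big].
\end{equation}
It is a \emph{supersolution} if $Y_T\ge h$ and
\begin{equation}\label{super}
Y_s(p,q)\ge\essinf_{\nu\in\cB_{s,t}(q)}\E_s\Big[\int_s^tf_r(p,\nu_r)\,dr+\bar A(\nu)+Y_t(p,\nu_t)\Big].
\end{equation}
A \emph{solution} is a field which is both.
\end{defi}

In \eqref{sys}, inequality \eqref{sub} reflects the fact that $K^+$ acts only when player 1 can switch at no loss. Inequality \eqref{super} does the same for $K^-$. Next, let
\[
L_ty(p,q)=\max_{p'\in P}\{y(p',q)-\ug_t(p,p')\},\qquad U_ty(p,q)=\min_{q'\in Q}\{y(p,q')+\og_t(q,q')\}.
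\]
For a partition $\pi=\{t=t_0<\dots<t_n=T\}$ with mesh $|\pi|$, the \emph{max-min scheme} is
\begin{equation}\label{scheme}
Y^\pi_T=h,\qquad Y^\pi_{t_k}=L_{t_k}U_{t_k}\,\E_{t_k}\Big[\int_{t_k}^{t_{k+1}}f_r\,dr+Y^\pi_{t_{k+1}}\Big].
\end{equation}
The \emph{min-max scheme} has $U_{t_k}L_{t_k}$ in place of $L_{t_k}U_{t_k}$. Here is our main result.

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}, and let at least one of $P,Q$ be a simplex.

{\rm(i)} There is a unique solution $V$. Every subsolution is below $V$, and every supersolution is above $V$.

{\rm(ii)} $V=\uV$ if $Q=\Delta^2$, and $V=\oV$ if $P=\Delta^1$. In particular,
\[
V_t(i,j)=\uV^{ij}_t\ \text{ on }\Gamma^1\times\Delta^2,\qquad V_t(i,j)=\oV^{ij}_t\ \text{ on }\Delta^1\times\Gamma^2,
\]
and the game on $\Delta^1\times\Delta^2$ has a value, which we denote by $W$.

{\rm(iii)} For both schemes, $\max_{P\times Q}|Y^\pi_t-V_t|\to0$ in $L^1$ as $|\pi|\to0$. If the costs are constant and $f$ is bounded, this error is at most $C|\pi|R_t$.
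\end{thm}

\noindent{\bf Proof.} By symmetry we may assume that $Q=\Delta^2$ and prove everything with $V=\uV$. The identification at the vertices is Lemma \ref{lin}(c). When both sets are simplices, $\uV$ and $\oV$ are then both solutions, hence equal. There are five steps.

\step1 \emph{$\uV$ is a subsolution.}

By (H3), $\uV_T=h$. Split $\delta\in\cA_{s,T}(p)$ into the switches $\delta'$ made before $t$ and the remainder $\delta''$. Player 2 can wait until $t$ and then reply to $\delta''$, so
\[
I^\delta_s(q)\le\E_s\Big[\int_s^tf_r(\delta'_r,q)\,dr-A(\delta')+I_t^{\delta''}(q)\Big].
\]
Since $I_t^{\delta''}(q)\le\uV_t(\delta'_t,q)$, we obtain \eqref{sub}.

\step2 \emph{For $t<T$, the $L^1$-closure of the set of random vectors $I^\delta_t:=(I_t^{\delta,j})_{j\in\Gamma^2}$, $\delta\in\cA_{t,T}(p)$, is convex.}

Let $t'=t+\eps<T$, and let $\omega_\eps$ be the largest oscillation of a cost on $[t,t']$. Put $\rho_\eps=\omega_\eps+\int_t^{t'}|f_r|\,dr$, which tends to $0$ in $L^1$. Let $\delta^\eps\in\cA_{t',T}(p)$ be obtained from $\delta$ by replacing each $\sigma_n$ with $\sigma_n\vee t'$. We claim that
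\begin{equation}\label{rc}
I^{\delta^\eps,j}_{t'}\to I^{\delta,j}_t\quad\text{in }L^1\text{ as }\eps\to0.
\end{equation}
For a fixed ordinary $\nu$ started from $j$, we have $I^{\delta^\eps,j}_{t'}\le J_{t'}(\delta^\eps,\nu^\eps)$. The right side tends to $J_t(\delta,\nu)$ in $L^1$, by dominated convergence and right continuity of the filtration. Taking $\nu$ nearly optimal gives $\E(I^{\delta^\eps,j}_{t'}-I^{\delta,j}_t)^+\to0$. On the other hand, player 2 can wait until $t'$, so $\E I^{\delta,j}_t\le\E I^{\delta^\eps,j}_{t'}+(N+1)\E\rho_\eps$. These two facts give \eqref{rc}.

Now take finitely many controls $\delta^a$, and weights $\lambda_a\ge0$ with sum one. Choose a partition $(E_a)$ of $\Omega$, determined by $B_{t'}-B_t$, with $\P(E_a)=\lambda_a$. Let $\hat\delta$ wait until $t'$ and then follow $(\delta^a)^\eps$ on $E_a$. Put
\[y^j=\sum_a\ind_{E_a}I_{t'}^{(\delta^a)^\eps,j},\]
and note that $y^j\le y^l+\og_{t'}(j,l)$.

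Suppose that an ordinary control of player 2 goes from $j$ to $l$ before $t'$. Erasing its loops leaves a chain of fewer than $m_2$ of its switches. By the triangle inequality, it has therefore paid at least $\og_{t'}(j,l)-m_2\omega_\eps$. This gives the first inequality below, and waiting gives the second:
\[
\E_t[y^j-m_2\rho_\eps]\le I_t^{\hat\delta,j}\le\E_t[y^j+\rho_\eps].
\]
The events $E_a$ are independent of $\cF_t$. By \eqref{rc}, $I^{\hat\delta}_t\to\sum_a\lambda_aI_t^{\delta^a}$ in $L^1$.

\step3 \emph{$\uV$ is a supersolution.}

Fix $s<t$, $(p,q)$ and $F\in\cF_s$. Let $\mathcal Z$ be the set of $\cF_t$-measurable $\Delta^2$-valued variables. It is convex and weakly compact in $L^2$. For $\zeta\in\mathcal Z$, put
\[
c(\zeta)=\inf\Big\{\E\,\ind_F\Big[\int_s^tf_r(p,\nu_r)\,dr+\bar A(\nu)\Big]:\ \nu\in\cB_{s,t}(q),\ \nu_t=\zeta\Big\}.
\]
This function is convex by Lemma \ref{lin}(a). A final switch at time $t$ shows that it is finite and that $|c(\zeta)-c(\zeta')|\le\E[R\|\zeta-\zeta'\|]$. Hence it is weakly lower semicontinuous. Set $\Lambda(\zeta,y)=c(\zeta)+\E[\ind_F\langle\zeta,y\rangle]$.

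Player 1 can wait until $t$ and then use any $\delta\in\cA_{t,T}(p)$. Splitting the reply at $t$ and using Lemma \ref{lin}(c), we get
\[
\E[\ind_F\uV_s(p,q)]\ge\min_{\zeta\in\mathcal Z}\Lambda(\zeta,y)\qquad\text{for }y=I^\delta_t.
\]
The right side is $L^1$-continuous and non-decreasing in $y$. So the inequality extends to the convex hull $\mathcal Y\subset L^2$ of the vectors $I^\delta_t$. For $t<T$ this follows from Step 2. For $t=T$ it holds because, by (H3), not switching gives the largest such vector.

Now $\Lambda$ is convex and lower semicontinuous on the compact convex set $\mathcal Z$, and it is affine and continuous in $y$. The minimax theorem \cite{Si} allows us to exchange $\sup_y$ and $\min_\zeta$:
\[
\E[\ind_F\uV_s(p,q)]\ge\min_{\zeta\in\mathcal Z}\sup_{y\in\mathcal Y}\Lambda(\zeta,y)=\min_{\zeta\in\mathcal Z}\big\{c(\zeta)+\E[\ind_F\uV_t(p,\zeta)]\big\}.
\]
The last expression is the integral over $F$ of the right side of \eqref{super}. As $F$ is arbitrary, \eqref{super} holds.

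\step4 \emph{Dependence on the costs.}

For $\lambda\in[\frac12,2]$, the data
\[\mathcal D^\lambda=\big(f,\ \min(\lambda,\lambda^{-1})h,\ \lambda\ug,\ \lambda^{-1}\og\big)\]
satisfy (H1)--(H3). Their lower value $V^\lambda$ is a solution for $\mathcal D^\lambda$, by Steps 1 and 3. We claim that, with an absolute constant $C$,
\begin{equation}\label{lip}
|V^\lambda_t-V_t|\le C|\lambda-1|R_t.
\end{equation}
The change in $h$ clearly satisfies such a bound. Next, fix $\delta$, and let $x_\nu$ be the conditional expectation of the running and terminal payoffs. Then $|x_\nu|\le R_t$, and one control $\nu$ has zero cost. Therefore
\[\beta\longmapsto\essinf_\nu\{x_\nu+\beta\,\E_t\bar A(\nu)\}\]
is concave and non-decreasing on $[0,\infty)$, with values in $[-R_t,R_t]$. It is thus $4R_t$-Lipschitz on $[\frac12,\infty)$, uniformly in $\delta$. Since it is bounded by $R_t$, the symmetric argument applies to the supremum over $\delta$ and the factor in front of $A(\delta)$. This proves \eqref{lip}.

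\step5 \emph{Comparison.}

Fix $\theta\in[\frac12,1)$. For an interval $[s,t]$, put $\varphi=\int_s^t|f_r|\,dr$. Call the interval \emph{$\theta$-calm} if $g_r\ge\theta g_t+2\varphi$ for every $r\in[s,t]$ and every off-diagonal cost $g$ of either player. This event belongs to $\cF_t$. On it, $\ug_r(p,p')\ge\theta\ug_t(p,p')+\varphi\|p-p'\|$ for all $p,p'$, and similarly for $\og$. Summing over the switches of $\delta\in\cA_{s,t}(p)$ and $\nu\in\cB_{s,t}(q)$ gives
\begin{equation}\label{calm}
A(\delta)\ge\theta\ug_t(p,\delta_t)+\varphi\sup_r\|\delta_r-p\|,\qquad
\bar A(\nu)\ge\theta\og_t(q,\nu_t)+\varphi\sup_r\|\nu_r-q\|.
\end{equation}

Let $\lambda\in\{1,1/\theta\}$. Let $Y$ be a subsolution for $\mathcal D^\lambda$ and $Y'$ a supersolution for $\mathcal D^{\theta\lambda}$, and put $M_t=\max_{P\times Q}(Y_t-Y'_t)$. The obstacle inequalities give
\[
Y_t(\delta_t,q)\le Y_t(\delta_t,\nu_t)+\lambda^{-1}\og_t(q,\nu_t),\qquad
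Y'_t(p,\nu_t)\ge Y'_t(\delta_t,\nu_t)-\theta\lambda\,\ug_t(p,\delta_t).
\]
Hence the bracket in \eqref{sub} for $Y$, minus the bracket in \eqref{super} for $Y'$, is at most
\[
M_t+\varphi\sup_r\|\delta_r-p\|+\varphi\sup_r\|\nu_r-q\|
-\lambda\big[A(\delta)-\theta\ug_t(p,\delta_t)\big]-\frac1{\theta\lambda}\big[\bar A(\nu)-\theta\og_t(q,\nu_t)\big].
\]
This is always at most $M_t+4R$. Since $\lambda\ge1$ and $\theta\lambda\le1$, \eqref{calm} shows that it is at most $M_t$ on a calm interval. Therefore
\[
M_s\le\E_s\big[M_t+4R\,\ind_{\{[s,t]\text{ is not $\theta$-calm}\}}\big].
\]

Take a partition $\pi$ of $[t,T]$ with $n$ intervals, and let $G_k\in\cF_{t_k}$ be the event that the first $k$ are $\theta$-calm. If the integrable variable $\Xi$ dominates $|M|$, then
\[
\ind_{G_k}M_{t_k}\le\E_{t_k}\big[\ind_{G_{k+1}}M_{t_{k+1}}+(\Xi+4R)\ind_{G_k\setminus G_{k+1}}\big].
\]
Iterating, and using $M_T\le(1-\theta)R$, we obtain
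\begin{equation}\label{cmp}
M_t\le(1-\theta)R_t+\E_t\big[(\Xi+4R)\ind_{\mathcal N(\pi,\theta)}\big],\qquad \mathcal N(\pi,\theta):=\Omega\setminus G_n.
\end{equation}
The costs are positive and continuous, so $\P(\mathcal N(\pi,\theta))\to0$ as $|\pi|\to0$. Thus every subsolution for the original data is at most $V^\theta_t+(1-\theta)R_t$, and every supersolution is at least $V^{1/\theta}_t-(1-\theta)R_t$. Letting $\theta\to1$ and using \eqref{lip} proves (i).

For (iii), note that the proof of \eqref{cmp} uses \eqref{obs} only at the dates of $\pi$, and \eqref{sub}--\eqref{super} only between consecutive dates. By the triangle inequality, $Ly$ satisfies the left half of \eqref{obs} and $Uy$ satisfies the right half. Each operator preserves the other half. Moreover, both $LUy$ and $ULy$ lie between $Uy$ and $Ly$. This gives \eqref{sub} and \eqref{super}, using controls which switch only at $t_k$. So \eqref{cmp} applies to either scheme, with $\Xi=2R^*$:
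\begin{equation}\label{err}
\max_{P\times Q}|Y^\pi_t-V_t|\le C(1-\theta)R_t+6\,\E_t\big[R^*\ind_{\mathcal N(\pi,\theta)}\big].
\end{equation}
Convergence follows. Finally, suppose that $|f|\le K$ and that the off-diagonal costs are constants at least $g_0$. For small $|\pi|$, all intervals are calm when $1-\theta=2K|\pi|/g_0$, which gives the rate. \qed

\medskip
We now give the differential form of the system in the Markovian case.

\begin{itemize}
\item[\bf(H4)] $X=X^{t,x}$ solves $dX_r=b(r,X_r)\,dr+\sigma(r,X_r)\,dB_r$ in $\R^m$, with $X_r=x$ for $r\le t$. The coefficients are continuous, and Lipschitz in $x$ uniformly in time. The data are continuous functions of $(r,X_r)$, or of $X_T$ for $h$, with polynomial growth. They satisfy (H2) and (H3) at every point.
\end{itemize}
Let $\mathcal L^X$ be the generator of $X$. For a function $w(t,x,p,q)$, put $H[w]=-\partial_tw-\mathcal L^Xw-f$. On a simplex the obstacles become gradient constraints:
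\[
G^1[w]=\min_{p_i>0,\ k\ne i}\{\ug(i,k)+\partial_{p_i}w-\partial_{p_k}w\},\qquad
G^2[w]=\max_{q_j>0,\ l\ne j}\{\partial_{q_j}w-\partial_{q_l}w-\og(j,l)\}.
\]
If $P=\Gamma^1$, we keep $G^1=w(i,q)-\max_{k\ne i}\{w(k,q)-\ug(i,k)\}$. If $Q=\Gamma^2$, we keep $G^2=w(p,j)-\min_{l\ne j}\{w(p,l)+\og(j,l)\}$. The min-max and max-min equations are
\begin{equation}\label{mm}
\min\{G^1,\max\{G^2,H\}\}=0\qquad\text{and}\qquad\max\{G^2,\min\{G^1,H\}\}=0,
\end{equation}
with $w(T,\cdot)=h$. Viscosity solutions are defined with smooth test functions and local extrema relative to $(0,T)\times\R^m\times P\times Q$.

\begin{thm}\label{pde}
Assume {\rm(H4)}, and let at least one of $P,Q$ be a simplex. Then $V_r=w(r,X^{t,x}_r,\cdot,\cdot)$ for $r\ge t$, where $w$ is continuous, has polynomial growth and satisfies \eqref{obs}. Among functions with these three properties, $w$ is the unique viscosity solution of each of the equations \eqref{mm}.
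\end{thm}

The proof is given in Appendix (A1).

\section{Existence and non-existence of a value}

\subsection{A saddle-point in randomized controls}

Start at time $0$ from $(i,j)$. Let $\Theta^1$ be the set of deterministic sequences $\alpha=(s_n,i_n)_{1\le n\le N}$, $N\ge0$, with $0\le s_1\le\dots\le s_N\le T$, $i_0=i$ and $i_n\ne i_{n-1}$. It is a disjoint union, over $N$, of compact sets.

A \emph{randomized control} of player 1 is a probability kernel $\mu(\omega,d\alpha)$ on $\Theta^1$, with finite expected cost, such that the law of the switches made before $r$ is $\cF_r$-measurable. Precisely, $\int\phi\,d\mu$ must be $\cF_r$-measurable whenever $\phi$ is a continuous function of the first $n$ switches which vanishes unless $N\ge n$ and $s_n<r$. Define randomized controls $\varrho$ of player 2 in the same way. The players randomize independently:
\[
J(\mu,\varrho)=\E\iint\Pi_0(\alpha,\alpha')\,\mu(d\alpha)\,\varrho(d\alpha').
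\]

\begin{thm}\label{mixed}
Under {\rm(H1)--(H3)} there are randomized controls $\mu^*,\varrho^*$ such that
\[J(\mu,\varrho^*)\le W_0(i,j)\le J(\mu^*,\varrho)\qquad\text{for all }\mu,\varrho.\]
\end{thm}

\begin{proof}
By symmetry it suffices to construct $\mu^*$. By Theorem \ref{main}(ii), there are $\Delta^1$-valued controls $\delta^n$ which guarantee $W_0(i,j)-1/n$ against all $\Delta^2$-valued controls. Lemma \ref{lin}(b), after deletion of trivial switches, turns $\delta^n$ into a randomized control $\mu^n$ with the same payoffs. We claim that
\begin{equation}\label{guar}
J(\mu^n,\varrho)\ge W_0(i,j)-1/n\qquad\text{for every }\varrho.
\end{equation}
Indeed, discard the switches of $\varrho$ after the $N$-th. Then postpone each remaining switch made before $T$ to the next strictly later point of a partition. By dominated convergence, the payoff increases arbitrarily little if $N$ is large and the mesh is then small. The laws of the resulting mode at the partition points are adapted. They define a $\Delta^2$-valued control with the same running and terminal payoffs and no greater cost. This proves \eqref{guar}.

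Let $\hat\Theta=\Theta^1\cup\{\infty\}$ be the one-point compactification, and let $(\phi_a)_{a\ge1}$ be dense in the unit ball of $C(\hat\Theta)$. The variables $(2^{-a}\int\phi_a\,d\mu^n)_a$ are bounded in $L^2(\Omega;\ell^2)$. By weak compactness and Mazur's lemma, we may replace $\mu^n$ by a convex combination of $\mu^n,\mu^{n+1},\dots$ so that they converge almost surely. Then \eqref{guar} still holds, and almost surely $\mu^n$ converges weakly to a kernel $\mu^*$ on $\hat\Theta$.

For fixed $\varrho$ and almost every $\omega$, the function $\alpha\mapsto\int\Pi_0(\alpha,\alpha')\,\varrho(d\alpha')$ is continuous on $\Theta^1$. It tends to $-\infty$ at $\infty$, since the costs have a positive minimum on $[0,T]$. It is bounded above by the integrable variable $R+\int\bar A\,d\varrho$. The portmanteau theorem and Fatou's lemma give $J(\mu^*,\varrho)\ge W_0(i,j)$.

In particular, $\mu^*(\{\infty\})=0$ a.s.\ and $\mu^*$ has finite expected cost. Hence $\int\phi\,d\mu^n\to\int\phi\,d\mu^*$ a.s.\ for every bounded continuous $\phi$ on $\Theta^1$, and the measurability condition passes to the limit.
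\end{proof}

In Example \ref{ex}, either player can move at once to the uniform distribution, so $|W_0(1,1)|\le1$. For $T>5$ we therefore have $\uV^{11}_0<W_0(1,1)<Y^{11}_0$.

\subsection{Necessity of the separation condition}

In this subsection the costs are constant and all controls are ordinary. If $f$ and $h$ are separated, then $J$ is the sum of a function of $\delta$ and a function of $\nu$, so the game has a value \cite{DHMZ}. We prove two converses.

Let $\mathcal S$ be the Banach space of separated progressively measurable processes $\phi^{ij}=\phi_1^i+\phi_2^j$, modulo $dt\otimes d\P$-null sets, with the norm $\|\int_0^T|\phi_t|\,dt\|_{L^2}$.

\begin{thm}\label{generic}
Assume {\rm(H1)--(H3)} with constant costs, and let $f\notin\mathcal S$. Then the set of $\phi\in\mathcal S$ for which the game with running payoff $f+\phi$ satisfies $\uV_0^{ij}<\oV_0^{ij}$ for all $(i,j)$ is open and dense.
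\end{thm}

So, for separated $h$, there is a dichotomy. Either $f$ is separated and there is a value for every $\phi\in\mathcal S$, or there is a value only for a nowhere dense set of $\phi$. The second converse concerns a fixed model.

\begin{thm}\label{rigid}
Let $X$ be as in {\rm(H4)}, with $m=m_1+m_2$, with $b$ and $\sigma$ bounded, and with $\sigma\sigma^\top$ uniformly positive definite. Let the costs be constants satisfying {\rm(H2)}, let $h=0$, and let
\[f^{ij}(x)=x^1_i-x^2_j+\kappa^{ij},\qquad x=(x^1,x^2)\in\R^{m_1}\times\R^{m_2},\]
for a constant matrix $\kappa$. For every $t<T$, $x$ and $(i,j)$, we have $\uV_t^{ij}=\oV_t^{ij}$ if and only if $\kappa$ is separated.
\end{thm}

For controls starting at a stopping time $\tau$, define their \emph{gap}
\[D_\tau(\delta,\nu)=\esssup_{\delta'}J_\tau(\delta',\nu)-\essinf_{\nu'}J_\tau(\delta,\nu')\ge0.\]
Its essential infimum over $(\delta,\nu)$ is $\oV_\tau-\uV_\tau$. Let $(\delta,\nu)$ start at $t\le\tau$, and let $\delta^\tau,\nu^\tau$ consist of the switches made at or after $\tau$. Allowing deviations only from $\tau$ on gives
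\begin{equation}\label{prop}
D_t(\delta,\nu)\ge\E_tD_\tau(\delta^\tau,\nu^\tau).
\end{equation}
Also, replacing $f$ by $f'$ changes $D_\tau$ by at most $2\E_\tau\int_\tau^T|f_r-f_r'|\,dr$. The next lemma, proved in Appendix (A2), produces a gap on a short window from an arbitrarily weak interaction.

\begin{lem}\label{window}
Let $\kappa$ be a matrix with $\kappa^{kl}-\kappa^{kj}-\kappa^{il}+\kappa^{ij}\ne0$. There is $\beta>0$ such that, for every small $s>0$, some polygonal path $\mathcal C_s\subset\R^2$ starting at the origin has the following property.

Let $t^*$ be deterministic, let $\tau$ be a stopping time with $s-s^3\le t^*-\tau\le s$, and let $(u,v)\in\mathcal C_s$ be $\cF_\tau$-measurable. Consider the game on $[\tau,t^*]$ started from $(i,j)$, whose running payoff in the modes $(a,a')$ is
\[\kappa^{aa'}+u\ind_{\{a=k\}}-v\ind_{\{a'=l\}},\]
and whose terminal payoff is either $0$ or $-\ug(a,i)+\og(a',j)$. Then every pair of controls has gap at least $\beta s/3$ on the event that some player changes mode at time $\tau$, or that $(u,v)$ is the endpoint of $\mathcal C_s$.
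\end{lem}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\kappa$ be non-separated. Then for \emph{every} $(i,j)$ there is $(k,l)$ as in Lemma \ref{window}. Let $\beta$ be the smallest of the corresponding constants. Take $s$ small, and put $t_1=T-s>t$ and $t_2=t_1+s^3$. Let $\chi^{ij}:[t_1,t_2]\to\R^m$ run continuously through the path of the lemma in the coordinates $(x^1_k,x^2_l)$, with the other coordinates zero. Put
\[\Omega^{ij}=\{|X_r-\chi^{ij}_r|<\sqrt s\ \text{ for all }r\in[t_1,t_2]\}.\]
A uniformly elliptic diffusion stays with positive probability in any open tube containing its starting point \cite{SV}. Hence $\min_{i,j}\P(\Omega^{ij}|\cF_{t_1})$ has a positive expectation $\eta$.

Take any pair of controls, and let $(i,j)$ now denote their random modes just before $t_1$. Let $\tau$ be the first time in $[t_1,t_2]$ at which a player changes mode or $|X_r-\chi^{ij}_r|\ge\sqrt s$, with $\tau=t_2$ if there is none. The event $F=\{|X_\tau-\chi^{ij}_\tau|<\sqrt s\}$ has probability at least $\eta$. On $F$, either a player changes mode at $\tau$, or $\tau=t_2$.

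As $b$ and $\sigma$ are bounded, $\E_\tau\int_\tau^T|X_r-\chi^{ij}_\tau|\,dr\le Cs^{3/2}$ on $F$. Lemma \ref{window} gives $D_\tau\ge\beta s/3-C's^{3/2}\ge\beta s/4$ on $F$, for $s$ small. By \eqref{prop}, $\E D_t\ge\beta s\eta/4$ for every pair of controls. The two values are deterministic by Theorem \ref{pde}, so they differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The values are Lipschitz in $\phi$, so the set is open. Since $f+\phi$ is again non-separated, density follows if we show that $0$ is in its closure.

Fix $(i,j)$ and put $\tilde f^{aa'}=f^{aa'}-f^{aj}-f^{ia'}+f^{ij}$. This process is not zero, and $\tilde f-f\in\mathcal S$. By Lebesgue's differentiation theorem in $L^1(\Omega)$, there is $t_1\in(0,T)$ with
\[\P(\tilde f_{t_1}\ne0)>0\qquad\text{and}\qquad\E\int_{t_1}^{t_1+s}|\tilde f_r-\tilde f_{t_1}|\,dr=o(s).\]
Choose $\kappa\ne0$ in the support of the law of $\tilde f_{t_1}$, and $(k,l)$ with $\kappa^{kl}\ne0$. Lemma \ref{window} applies, since $\kappa$ vanishes on row $i$ and column $j$. Let $(u,v)$ be the endpoint of $\mathcal C_s$, and fix $s<T-t_1$ so small that
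\[
Z:=\ind_{\{|\tilde f_{t_1}-\kappa|<\beta/12\}}\Big(\frac{\beta s}6-2\E_{t_1}\int_{t_1}^{t_1+s}|\tilde f_r-\tilde f_{t_1}|\,dr\Big)
\]
has positive expectation. Fix $t_0\in(0,t_1)$ and $M>0$. On $[t_0,T]$, define
\[
\hat f^{aa'}_r=\tilde f^{aa'}_r+\begin{cases}u\ind_{\{a=k\}}-v\ind_{\{a'=l\}},&r\in[t_1,t_1+s],\\ -M\ind_{\{a\ne i\}}+M\ind_{\{a'\ne j\}},&\text{otherwise.}\end{cases}
\]

Consider the game with payoffs $(\hat f,h)$, started at $t_0$ from any modes. Given $\delta$, let $\tilde\delta$ move to $i$ at $t_0$, follow $\delta$ on the window $[t_1,t_1+s]$, and then return to $i$ and stay there. Put $\ell=\min(t_1-t_0,\,T-t_1-s)$. We claim that, for every $\nu$,
\[
\Pi_{t_0}(\delta,\nu)-\Pi_{t_0}(\tilde\delta,\nu)\le\eps_M:=\int_0^T(|\tilde f_r|-M)^+dr+(CR-M\ell)^+,
\]
where $C$ is an absolute constant. If $\delta$ is in mode $i$ at some time before the window and at some time after it, then by (H2) and (H3) its terminal payoff minus its cost is at most that of $\tilde\delta$. The first term of $\eps_M$ bounds the difference of the running payoffs. Otherwise, $\delta$ pays a penalty of at least $M\ell$, and the second term suffices.

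The same construction applies to player 2. On the window, $\tilde\delta$ and $\tilde\nu$ play the game of Lemma \ref{window} with the second terminal payoff, and with $\tilde f$ in place of $\kappa$. Considering deviations inside the window only, we obtain
\[D_{t_0}(\delta,\nu)\ge D_{t_0}(\tilde\delta,\tilde\nu)-2\E_{t_0}\eps_M\ge\E_{t_0}[Z-2\eps_M].\]
Since $\E\eps_M\to0$, we can fix $M$ so that the right side is positive with positive probability. As $\cF_{t_0}$ is atomless, it is positive on events $F\in\cF_{t_0}$ of arbitrarily small positive probability. Then $\phi=(\hat f-f)\ind_{F\times[t_0,T]}$ is arbitrarily small in $\mathcal S$. By \eqref{prop}, the game with running payoff $f+\phi$ satisfies $\oV_0-\uV_0\ge\E[\ind_F(Z-2\eps_M)]>0$ for all initial modes.
\end{proof}

\section{Conclusion}

The lower and upper values of the switching game do solve a system with interconnected bilateral obstacles, but not on the original set of modes. A player who commits to a control must face all replies at once, and it is the modes of the opponent that have to be convexified. Once this is done, the min-max and max-min formulations coincide with no condition on mixed loops. Convexifying both sets gives the value in randomized controls.

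As in the game of \cite{DHMZ}, our running payoffs do not depend on $(Y,Z)$, and the players do not act on the state process. Lemma \ref{lin} relies on both facts, and we do not treat games in which either fails.

\section{Appendix}

\noindent{\bf (A1): Proof of Theorem \ref{pde}}

\step1 \emph{Continuity.}

Put $w_0=h$ and, with $t'=t+(T-t)/n$ and the costs evaluated at $(t,x)$,
\[w_n(t,x,\cdot)=LU\,\E\Big[\int_t^{t'}f(r,X^{t,x}_r,\cdot)\,dr+w_{n-1}(t',X^{t,x}_{t'},\cdot)\Big].\]
These functions are continuous, with polynomial growth uniformly in $n$. By the Markov property, $w_n(r,X^{t,x}_r,\cdot)$ is the scheme \eqref{scheme} for the uniform partition of $[r,T]$.

For $(t,x)$ in a compact set, $R^*$ is bounded in $L^2$ and the laws of $X^{t,x}$ are tight. Hence $\P(\mathcal N(\pi,\theta))\to0$ uniformly on that set. By \eqref{err}, $w_n$ converges locally uniformly to a function $w$ which represents $V$ and has the three stated properties.

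\step2 \emph{The viscosity property.}

If a function $u$ satisfies \eqref{obs}, then $G^1\ge0$ at every local minimum of $u-\phi$, and $G^2\le0$ at every local maximum. For such $u$, each of the equations \eqref{mm} is therefore equivalent to
\begin{equation}\label{red}
\min\{G^1,H\}\le0\ \text{ at maxima},\qquad\max\{G^2,H\}\ge0\ \text{ at minima}.
\end{equation}
We prove the second inequality for $w$. The first is symmetric.

Let $w-\phi$ have a local minimum, equal to $0$, at $(t_0,x_0,p,q)$, and suppose that $G^2<0$ there. We may take $\phi$ compactly supported. We claim that, for some $\theta\in[\frac12,1)$ and all $(t,x)$ near $(t_0,x_0)$,
\begin{equation}\label{cone}
w(t,x,p,q')+\theta\,\og(q,q')\ge\phi(t,x,p,q)\qquad\text{for all }q'\in Q,
\end{equation}
with the cost evaluated at $(t,x)$. If $Q=\Gamma^2$, this follows by continuity.

If $Q=\Delta^2$, a coupling of $q$ and $q'$ moves mass only out of modes $j$ with $q_j>0$. The mean value theorem and $G^2<0$ then give $\phi(q)-\phi(q')\le\theta_0\og(q,q')$ for $q'$ near $q$, with some $\theta_0<1$. So \eqref{cone} holds with $\theta_0$ for such $q'$. For general $q'$, apply this to $q''=q+a(q'-q)$, with $a>0$ small and fixed. Convexity gives $\og(q,q'')\le a\og(q,q')$ and $\og(q'',q')\le(1-a)\og(q,q')$. By \eqref{obs}, we obtain \eqref{cone} with $\theta=a\theta_0+1-a$.

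Choose a small ball around $x_0$. For small $\eps$, as long as $X=X^{t_0,x_0}$ stays in this ball, \eqref{cone} applies and $[t_0,t_0+\eps]$ is $\theta$-calm. The probability of leaving the ball by time $t_0+\eps$ is $o(\eps^2)$. Combining \eqref{super}, \eqref{calm} and \eqref{cone}, and using the Cauchy--Schwarz inequality on the exceptional event, we find
\[
\phi(t_0,x_0,p,q)\ge\E\Big[\int_{t_0}^{t_0+\eps}f(r,X_r,p,q)\,dr+\phi(t_0+\eps,X_{t_0+\eps},p,q)\Big]-o(\eps).
\]
It\^o's formula now gives $H[\phi]\ge0$.

\step3 \emph{Uniqueness.}

Fix $\theta\in[\frac12,1)$. Let $u$ and $u'$ be viscosity solutions with the three stated properties, for the costs $(\ug,\og)$ and $(\theta\ug,\og/\theta)$ respectively, with the same $f$ and any terminal data. We show that $M(t,x)=\max_{P\times Q}(u-u')$ is a viscosity subsolution of $-\partial_tM-\mathcal L^XM=0$.

Let $M-\psi$ have a strict local maximum at $(t_0,x_0)$, and let $\underline c,\bar c$ be the costs $\ug,\og$ at that point. By Kantorovich duality \cite{Vi}, $\underline c(p',p)$ is the maximum of $\langle y,p-p'\rangle$ over the polytope
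\[\{y:\ y_1=0,\ \ y_k-y_i\le\underline c(i,k)\text{ for all }i,k\}.\]
Put $N^1(z)=\eta\log\sum_ye^{\langle y,z\rangle/\eta}$, where $y$ runs over its vertices. Then $N^1(p-p')=\underline c(p',p)+O(\eta)$, and $\nabla N^1$ lies in the polytope. Define $N^2$ from $\bar c$ in the same way. With $\vartheta=\sqrt\theta$, maximize
\[
u(t,x,p,q)-\psi(t,x)-u'(t',x',p',q')-\vartheta N^1(p-p')-\frac1\vartheta N^2(q'-q)-\frac{|x-x'|_2^2}\eta-\frac{|t-t'|^2}\eps
\]
over all modes and over $(t,x),(t',x')$ in a small compact neighbourhood of $(t_0,x_0)$. Here $|\cdot|_2$ is the Euclidean norm.

Compare a maximum point with the point where $p'$ is replaced by $p$. Since $\theta<\vartheta$, the obstacle inequality for $u'$ gives $\|p-p'\|=O(\eta)$. Replacing $q$ by $q'$ and using $1<1/\vartheta$ gives $\|q-q'\|=O(\eta)$. As usual, when $\eps\to0$ and then $\eta\to0$, the points $(t,x)$ and $(t',x')$ tend to $(t_0,x_0)$, and $|x-x'|_2^2/\eta\to0$.

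The $p$-gradient of the test function for $u$ has differences at most $\vartheta\underline c(i,k)<\ug(i,k)$, for all $i\ne k$. Thus $G^1>0$ for $u$. If $P=\Gamma^1$, maximality in $p$ gives $u(k)-u(i)\le\vartheta\underline c(i,k)$, with the same conclusion. Similarly, $1/\vartheta<1/\theta$ gives $G^2<0$ for $u'$. These inequalities are strict and do not depend on the supports of $p$ and $q'$, so they persist for nearby jets.

By \eqref{red} and the theorem on sums \cite[Theorem 3.2]{CIL}, we obtain limiting jets with $H\le0$ for $u$ and $H\ge0$ for $u'$. Their $x$-blocks satisfy the usual matrix inequality. Subtracting gives
\[
(-\partial_t\psi-\mathcal L^X\psi)(t,x)\le f(t,x,p,q)-f(t',x',p',q')+C\frac{|x-x'|_2^2}\eta+o(1)
\]
as $\eps\to0$ with $\eta$ fixed. Letting $\eta\to0$ proves the subsolution property.

The comparison principle for linear equations, in the class of polynomial growth, gives $M(t,x)\le\E M(T,X^{t,x}_T)$. Now let $u$ be any solution for the original data, and let $w^\lambda$ be the function of Step 1 for $\mathcal D^\lambda$. Apply the result to the pairs $(u,w^\theta)$ and $(w^{1/\theta},u)$. Letting $\theta\to1$ and using \eqref{lip}, we obtain $u=w$. \qed

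\bigskip
\noindent{\bf (A2): Proof of Lemma \ref{window}}

\medskip
Subtracting a constant and, if necessary, exchanging the players, we may assume that $\kappa^{ij}=0$ and $\gamma:=\kappa^{kl}-\kappa^{kj}-\kappa^{il}>0$. Put $K=|\kappa|$, and let $g_0$ be the smallest off-diagonal cost.

We count the terminal payoff as part of the costs. Let $c_1$ be the cost of one switch to $k$, so $c_1=\ug(i,k)$ in the first case and $c_1=\ug(i,k)+\ug(k,i)$ in the second. A control which changes mode pays at least $g_0$, and one which visits $k$ pays at least $c_1$. Define $c_2$ likewise for player 2, and set
\[
\beta=\frac{\gamma}{4+8c_1/c_2},\qquad u^*=\frac{c_1}s-\kappa^{kj}-\frac\gamma2,\qquad v^*=\frac{c_2}s+\kappa^{il}+\beta.
\]
The path $\mathcal C_s$ goes from $(0,0)$ to $(u^*,0)$ and then to $(u^*,v^*)$. Note that
\begin{equation}\label{rate}
u^*-v^*+\kappa^{kl}=\frac{c_1-c_2}s+\frac\gamma2-\beta.
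\end{equation}
Write $S_\delta$ and $S_\nu$ for the indicators that $\delta$ and $\nu$ ever change mode. Write $i$ and $j$ for the controls which never do. All the estimates below are pathwise, for $s$ small.

\medskip
\emph{Replies of player 2.} Against $j$, the running payoff is at most $c_1/s-\gamma/2$. It is at most $K$ if $\delta$ never visits $k$. Therefore
\begin{equation}\label{w1}
\Pi(\delta,j)\le-\tfrac\gamma2sS_\delta.
\end{equation}
At the endpoint of $\mathcal C_s$, consider also the reply which switches to $l$ at once and stays there. If $S_\delta=0$, it gives $-\beta s+O(s^2)$. If $\delta$ visits $k$, it gives at most $(\frac\gamma2-\beta)s+O(s^2)$, by \eqref{rate}. In the remaining case it gives at most $-g_0+O(s)$. So it always gives at most $(\frac\gamma2S_\delta-\beta)s+O(s^2)$. Averaging with \eqref{w1},
\begin{equation}\label{w2}
\essinf_{\nu'}J_\tau(\delta,\nu')\le-\tfrac12\beta s+O(s^2)\qquad\text{at the endpoint.}
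\end{equation}

\emph{Replies of player 1.} We claim that for every $\nu$ there is a control $\delta'$ with
\begin{equation}\label{w3}
\Pi(\delta',\nu)\ge\beta sS_\nu-O(s^2).
\end{equation}
Let $\tau+\ell$ be the first time at which $\nu$ switches to $l$, and put $\ell_0=4\beta s^2/c_2$. If $u=u^*$ and $\ell<\ell_0$, let $\delta'$ switch to $k$ at time $\tau+\ell$ and stay there. Otherwise let $\delta'$ stay in $i$. This control is adapted.

If $\nu$ never visits $l$, or if $v=0$ and $u<u^*$, the payoff is at least $(g_0-Ks)S_\nu$. If $u=u^*$ and $\nu$ visits $l$ with $\ell\ge\ell_0$, the payoff is at least
\[
c_2-\Big(\frac{c_2}s+\beta\Big)(s-\ell)-K\ell\ \ge\ -\beta s+\frac{c_2\ell}{2s}\ \ge\ \beta s.
\]
Finally, let $u=u^*$ and $\ell<\ell_0$. After time $\tau+\ell$ the running payoff is at least \eqref{rate}, for a duration between $s-s^3-\ell_0$ and $s$. So the payoff is at least
\[
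\Big(\frac\gamma2-\beta\Big)s-\frac{c_1\ell_0}s-O(s^2)=\beta s-O(s^2),
\]
by the choice of $\beta$. This proves \eqref{w3}.

By \eqref{w1} and \eqref{w3}, and since $\gamma/2\ge\beta$, the gap is at least $\beta s\,\E_\tau[S_\delta+S_\nu]-O(s^2)$. This is at least $\beta s-O(s^2)$ if a player changes mode at $\tau$. By \eqref{w2} and \eqref{w3}, the gap is at least $\beta s/2-O(s^2)$ at the endpoint. Both bounds exceed $\beta s/3$ for small $s$. \qed

\begin{thebibliography}{99}
\bibitem{AM} R.~J. Aumann, M.~Maschler, \emph{Repeated Games with Incomplete Information}, MIT Press, 1995.
\bibitem{BC} J.~R. Baxter, R.~V. Chacon, Compactness of stopping times, Z. Wahrsch. Verw. Gebiete 40 (1977), 169--181.
\bibitem{Bl} D.~Blackwell, An analog of the minimax theorem for vector payoffs, Pacific J. Math. 6 (1956), 1--8.
\bibitem{BQRX} R.~Buckdahn, M.~Quincampoix, C.~Rainer, Y.~Xu, Differential games with asymmetric information and without Isaacs condition, arXiv:1407.4368.
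\bibitem{CS} P.~Cardaliaguet, A.~Souqui\`ere, A differential game with a blind player, SIAM J. Control Optim. 50 (2012); arXiv:1009.4551.
\bibitem{CIL} M.~G. Crandall, H.~Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{DMP} T.~De Angelis, N.~Merkulov, J.~Palczewski, On the value of non-Markovian Dynkin games with partial and asymmetric information, Ann. Appl. Probab. 32 (2022); arXiv:2007.10643.
\bibitem{DHM} B.~Djehiche, S.~Hamad\`ene, M.-A. Morlais, Viscosity solutions of systems of variational inequalities with interconnected bilateral obstacles, Funkcial. Ekvac. 58 (2015); arXiv:1211.4991.
\bibitem{DHMZ} B.~Djehiche, S.~Hamad\`ene, M.-A. Morlais, X.~Zhao, On the equality of solutions of max-min and min-max systems of variational inequalities with interconnected bilateral obstacles, J. Math. Anal. Appl. 452 (2017), 148--175; arXiv:1408.4282.
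\bibitem{HMM} S.~Hamad\`ene, R.~Martyr, J.~Moriarty, A probabilistic verification theorem for the finite horizon two-player zero-sum optimal switching game in continuous time, Adv. Appl. Probab. 51 (2019). Statements are quoted from arXiv:1806.00345.
\bibitem{HM} S.~Hamad\`ene, T.~Mu, Zero-sum switching game, systems of reflected backward SDEs and parabolic PDEs with bilateral interconnected obstacles, arXiv:2006.15883.
\bibitem{HT} Y.~Hu, S.~Tang, Switching game of backward stochastic differential equations and associated system of obliquely reflected backward stochastic differential equations, Discrete Contin. Dyn. Syst. 35 (2015).
\bibitem{IK} H.~Ishii, S.~Koike, Viscosity solutions of a system of nonlinear second-order elliptic PDEs arising in switching games, Funkcial. Ekvac. 34 (1991), 143--155.
\bibitem{Si} M.~Sion, On general minimax theorems, Pacific J. Math. 8 (1958), 171--176.
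\bibitem{SV} D.~W. Stroock, S.~R.~S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, Proc. Sixth Berkeley Symp., Vol. III (1972), 333--359.
\bibitem{TH} S.~Tang, S.-H. Hou, Switching games of stochastic differential systems, SIAM J. Control Optim. 46 (2007), 900--929.
\bibitem{TV} N.~Touzi, N.~Vieille, Continuous-time Dynkin games with mixed strategies, SIAM J. Control Optim. 41 (2002), 1073--1088.
\bibitem{Vi} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}

\end{document}
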